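\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\vep{\varepsilon}
\def\diam{\operatorname{diam}}
\def\id{\operatorname{id}}

\title[Decay of correlations by translations]{A short proof of decay of correlations for maps derived from Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Yang and J.~Yang proved that the maximal measure of a $C^1$ derived from Anosov diffeomorphism of $\TT^3$ has exponential decay of correlations for H\"older observables. We give a short proof, which replaces their coupling construction by a count of disjoint center arcs and the translation invariance of Lebesgue measure.
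\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Partial hyperbolicity weakens the Anosov condition by allowing a center direction, along which the dynamics may contract at some points and expand at others. A diffeomorphism $f$ of $\TT^3$ is \emph{partially hyperbolic} if the tangent bundle has a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ into line bundles such that, for some Riemannian metric,
$$
\|df(v^s)\|<\|df(v^c)\|<\|df(v^u)\|
\quad\text{and}\quad
\|df(v^s)\|<1<\|df(v^u)\|
$$
whenever $v^s\in E^s$, $v^c\in E^c$, $v^u\in E^u$ are unit vectors at the same point.

Given a linear Anosov diffeomorphism $A$ of $\TT^3$, let $\cD(A)$ be the set of $C^1$ partially hyperbolic diffeomorphisms isotopic to $A$. Its elements are called \emph{derived from Anosov}, after the examples of Ma\~n\'e~\cite{M}. Each $f\in\cD(A)$ has exactly one \emph{maximal measure} $\nu_f$, that is, one invariant probability whose entropy equals the topological entropy. This is due to Buzzi, Fisher, Sambarino and V\'asquez~\cite{BFSV} for Ma\~n\'e's examples and to Ures~\cite{Ure12} under absolute partial hyperbolicity; for the general case see \cite{HaP,VY}.

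The purpose of this paper is to give a simple proof of the following theorem of F.~Yang and J.~Yang~\cite{YY}. We write $\|\phi\|_\gamma$ for the sum of $\sup|\phi|$ and the $\gamma$-H\"older constant of $\phi$.

\begin{main}\label{main}
Let $A$ be a linear Anosov diffeomorphism of $\TT^3$ and $f\in\cD(A)$. There are $C>0$ and $0<\theta<1$ such that for every $0<\gamma\le1$, all $\phi,\psi\in C^\gamma(\TT^3)$ and every $n\ge1$,
$$
\Big|\int(\phi\circ f^n)\psi\,d\nu_f-\int\phi\,d\nu_f\int\psi\,d\nu_f\Big|
\le C\|\phi\|_\gamma\|\psi\|_\gamma\,\theta^{\gamma n/2}.
$$
\end{main}

The large deviation estimate of \cite{YY} also has a short proof. Put $S_n(\phi)=\sum_{k=0}^{n-1}\phi\circ f^k$.

\begin{main}\label{deviation}
Let $f\in\cD(A)$, let $\phi$ be continuous with $\int\phi\,d\nu_f=0$, and let $\vep>0$. There are $C_\vep,c_\vep>0$ such that $\nu_f(|S_n(\phi)|>\vep n)\le C_\vep e^{-c_\vep n}$ for every $n\ge1$.
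\end{main}

The proof of Theorem~\ref{main} in \cite{YY} lifts a Markov partition of $A$ and puts reference measures on the unstable plaques. It then establishes a negative center exponent, minimality of the unstable foliation on the support, and large deviations on every plaque. These feed into the coupling algorithm of Young~\cite{Young} and Dolgopyat~\cite{D}. Ures, Viana, Yang and Yang~\cite[Theorem C]{UVYY} use the same method for a larger class of maps that factor over Anosov, which we do not treat. Under other hypotheses, exponential mixing of maximal measures has been obtained with projective cones by Castro and Nascimento~\cite{CN}, and with countable Markov shifts by Buzzi, Crovisier and Sarig~\cite{BCS}. None of these tools is needed here.

\subsection{Sketch of proof}

The measure $\nu_f$ is the image of Lebesgue measure under the almost everywhere defined inverse $G$ of Franks' semiconjugation. Although $G$ may be discontinuous, two observations allow us to work with it directly.
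\begin{itemize}
\item[(i)] A unit center segment of $A$ contains about $1/r$ disjoint segments of length $r$. Their preimages are disjoint pieces of an arc of bounded length, so their average length is $O(r)$. Consequently, a translation in the stable space of $A$ changes $f^n\circ G$ by an exponentially small amount in $L^1$. The same holds for unstable translations and $f^{-n}\circ G$.
\item[(ii)] A uniformly random translation of the torus makes any two functions independent. Write it as the sum of a stable and an unstable vector, and let one part act on the future observable and the other on the past observable. By (i), neither observable changes much.
\end{itemize}
Observation (i) is a quantitative form of the argument in \cite{BFSV,Ure12} that almost every fiber of the semiconjugation is a point. Observation (ii) is a quantitative form of Hopf's argument; see \cite{CHT} for its qualitative use in proving mixing.

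Section~\ref{s.prelim} contains only known geometric background, of the kind already needed for the uniqueness of $\nu_f$. We carry out (i) in Section~\ref{s.average} and (ii) in Section~\ref{s.translation}. Theorem~\ref{deviation} is proved in Section~\ref{s.deviation} and is not used for Theorem~\ref{main}.

\section{Preliminary}\label{s.prelim}

Fix $f\in\cD(A)$ and a lift $F:\RR^3\to\RR^3$. Foliations are always lifted to $\RR^3$, and lengths are Euclidean. Functions on $\TT^3$ are identified with $\ZZ^3$-periodic functions. Lebesgue measure on $\TT^3$ is denoted by $\omega$, or by $dx$ in integrals. The letter $C$ stands for constants that depend only on $f$ and may change from line to line.

\subsection{Dynamical coherence}

Let $\cF^s,\cF^u$ be the stable and unstable foliations, with leaf distances $d_s,d_u$. There is $0<\lambda<1$ such that, for $n\ge0$, the map $F^n$ multiplies $d_s$, and $F^{-n}$ multiplies $d_u$, by at most $C\lambda^n$.

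We use the following theorem of Potrie~\cite{Pot15}, in the form given by Hammerlindl and Potrie~\cite[Proposition 3.3 and Theorem 3.5]{HaP}, applied to $f$ and $f^{-1}$. Their hypothesis that there is no periodic center stable or center unstable torus holds because $A$ is hyperbolic; see \cite[Corollary 1.5]{HaP} and the comment preceding it.

\begin{theorem}\label{t.potrie}
The matrix $A$ has real eigenvalues $|\kappa_1|<|\kappa_2|<|\kappa_3|$. Let $e_1,e_2,e_3$ be corresponding unit eigenvectors, and write $x=x_1e_1+x_2e_2+x_3e_3$.
\begin{itemize}
\item[(a)] There are invariant foliations $\cF^{cs}$ and $\cF^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$. Each leaf of $\cF^{cs}$ lies within distance $C$ of a plane $\{x_3=\mathrm{const}\}$, and each leaf of $\cF^{cu}$ lies within distance $C$ of a plane $\{x_1=\mathrm{const}\}$.
\item[(b)] For $p,q$ on one stable leaf, $d_s(p,q)\le C(1+|p-q|)$, and the angle between $p-q$ and $\RR e_1$ tends to zero uniformly as $|p-q|\to\infty$. The same holds for unstable leaves, with $d_u$ and $e_3$.
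\end{itemize}
\end{theorem}

The two foliations in (a) intersect along the center foliation $\cF^c$, whose leaf distance is denoted by $d_c$. Passing from $f$ to $f^{-1}$ does not change the maximal measure, exchanges $\phi$ and $\psi$ in Theorem~\ref{main}, and preserves the distribution of $S_n(\phi)$. So we may assume that
$$
|\kappa_1|<|\kappa_2|<1<|\kappa_3|.
$$

\subsection{The semiconjugation}

By Franks~\cite{Fra70}, there is a continuous surjection $H:\RR^3\to\RR^3$ such that $H\circ F=A\circ H$ and $H-\id$ is $\ZZ^3$-periodic. In particular $H-\id$ is bounded, $H$ is proper, and $H$ induces a map $h$ of $\TT^3$. Write $H=H_1e_1+H_2e_2+H_3e_3$, so that
\begin{equation}\label{eq.eigen}
H_i(F^np)-H_i(F^nq)=\kappa_i^n\big(H_i(p)-H_i(q)\big)\qquad(n\in\ZZ).
\end{equation}

The next facts are known (see \cite{Ham13,Ure12,Pot15,FPS14}). For completeness we derive them from Theorem~\ref{t.potrie}.

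\begin{proposition}\label{p.geometry}
The map $H$ has the following properties.
\begin{itemize}
\item[(a)] $H_3$ is constant on stable leaves, $H_1$ and $H_2$ are constant on unstable leaves, and $H_1$ and $H_3$ are constant on center leaves.
\item[(b)] $H_1$ maps each stable leaf homeomorphically onto $\RR$, and on such a leaf $d_s(p,q)\le C(1+|H_1(p)-H_1(q)|)$. The same holds for unstable leaves, with $H_3$ and $d_u$.
\item[(c)] There is $K>0$ such that, for every compact segment $I$ parallel to $e_2$ of length at most $3$, the set $H^{-1}(I)$ is a center arc of length at most $K$. Here segments and arcs may be single points.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If $p,q$ lie on one stable leaf, the left side of \eqref{eq.eigen} is bounded as $n\to+\infty$, so $H_3(p)=H_3(q)$. For unstable leaves, let $n\to-\infty$ and take $i=1,2$. For center leaves and $i=1,3$, the left side is bounded over $n\in\ZZ$ by Theorem~\ref{t.potrie}(a).

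(b) The inequality follows from Theorem~\ref{t.potrie}(b), since $H-\id$ is bounded. If $q\in\cF^s(p)$ and $H_1(p)=H_1(q)$, it gives $d_s(F^np,F^nq)\le C$ for all $n\in\ZZ$, whence $p=q$. So $H_1$ is a continuous, proper, injective function on a line, hence a homeomorphism onto $\RR$. The unstable case is symmetric.

(c) Let $L=\{H_1=a,\ H_3=b\}$ be the preimage of the line containing $I$. By (a), it is a union of center leaves. We claim that
\begin{equation}\label{eq.center}
p,q\in L,\ |p-q|\le R\quad\Longrightarrow\quad q\in\cF^c(p)\ \text{ and }\ d_c(p,q)\le K_R,
\end{equation}
where $K_R$ does not depend on $L$.

By local product structure, there is $\delta>0$ such that whenever $|p-q|\le\delta$ one can go from $q$ to $p$ along an unstable arc, then a stable arc, then a center arc of length at most $1$. Suppose that $p,q\in L$. By (a), only the unstable arc can change $H_3$ and only the stable arc can change $H_1$. By (b), both arcs are therefore trivial, and $d_c(p,q)\le1$.

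For general $R$, define a retraction $\rho:\RR^3\to L$ by sliding along the unstable leaf until $H_3=b$, and then along the stable leaf until $H_1=a$. By (b), the endpoints of these slides are unique and their lengths are locally bounded, so $\rho$ is continuous. Again by (b), $\rho$ maps the straight segment $[p,q]$ to a path in $L$ from $p$ to $q$ that lies in a ball of radius $C(1+R)$. Cover this ball by $K_R$ open balls of diameter $\delta$. Since the path is connected, $p$ and $q$ are joined by a chain in $L$ with at most $K_R$ steps, each of size at most $\delta$. This proves \eqref{eq.center}.

Thus $L$ is a single center leaf. It is not a circle, because $H(L)$ is a line. If $p,q\in L$ and $H(p)=H(q)$, then $|F^np-F^nq|\le C$ for all $n\in\ZZ$. By \eqref{eq.center}, all iterates of the center arc from $p$ to $q$ have bounded length, and by \eqref{eq.eigen}, $H_2$ is constant on this arc. Hence $H_2$ is monotone along $L$, and $H^{-1}(I)$ is an arc. Its Euclidean diameter is at most $3+2\sup|H-\id|$, so \eqref{eq.center} bounds its length.
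\end{proof}

\section{Contraction on average}\label{s.average}

\subsection{Counting center arcs}

For $r\ge0$ let
$$
\ell_r(x)=\diam H^{-1}\big(x+[-r,r]e_2\big).
$$
This function is periodic. It is upper semicontinuous, and so measurable, because $H$ is continuous and proper.

\begin{lemma}\label{l.count}
For every $r>0$ we have $\int_{\TT^3}\ell_r(x)\,dx\le Cr$.
\end{lemma}

\begin{proof}
For $r>1$ this holds because $H-\id$ is bounded. Let $r\le1$ and $N=\lfloor1/r\rfloor\ge1/(2r)$. The segments $x+3jre_2+[-r,r]e_2$, for $0\le j<N$, are disjoint and lie in a segment of length $3$. By Proposition~\ref{p.geometry}(c), their preimages are disjoint subarcs of an arc of length at most $K$. Therefore
$$
\sum_{j=0}^{N-1}\ell_r(x+3jre_2)\le K .
$$
Integrating in $x$ and using translation invariance, we get $\int\ell_r\,dx\le K/N\le2Kr$.
\end{proof}

\subsection{The maximal measure}

Since $\ell_0\le\ell_r$ for every $r$, Lemma~\ref{l.count} shows that the Borel set $X=\{\ell_0=0\}\subset\RR^3$ has full Lebesgue measure. For $x\in X$, let $G(x)$ be the only point of $H^{-1}(x)$. The set $X$ is invariant under $A$ and $\ZZ^3$. The map $G$ is continuous on $X$, commutes with integer translations, and satisfies $F\circ G=G\circ A$. Let $g$ be the map it induces almost everywhere on $\TT^3$.

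We recall the description of $\nu_f$ from \cite{BFSV,Ure12}, together with its proof.

\begin{lemma}\label{l.maximal}
The unique maximal measure of $f$ is $\nu_f=g_*\omega$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p.geometry}(c), every iterate of a fiber $h^{-1}(x)$ is an arc of length at most $K$. So the fiber can be cut into at most $1+nK/\vep$ pieces whose first $n$ iterates have length at most $\vep$. Hence it has zero topological entropy. For any invariant probability $\mu$, the Ledrappier--Walters formula~\cite{LeW77} gives
$$
h_{h_*\mu}(A)\le h_\mu(f)\le h_{h_*\mu}(A)+\sup_x h_{top}(f,h^{-1}(x))=h_{h_*\mu}(A).
$$
The measure $g_*\omega$ is invariant and projects to $\omega$, which is the only maximal measure of $A$ (see \cite{B}). So $\mu$ is maximal if and only if $h_*\mu=\omega$. In that case $g\circ h=\id$ holds $\mu$-almost everywhere, and $\mu=g_*\omega$.
\end{proof}

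\subsection{Stable and unstable translations}

Let $Q$ be the standard unit cube, a fundamental domain for $\ZZ^3$. Split each $v\in Q$ as $v=v^-+v^+$, where $v^-=v_1e_1+v_2e_2$ and $v^+=v_3e_3$. Put
$$
\theta=\max\{\lambda,|\kappa_2|\}<1.
$$

\begin{proposition}\label{p.contraction}
For every $v\in Q$ and $n\ge0$,
\begin{align}
\int_{\TT^3}\big|F^{-n}G(x-v^+)-F^{-n}G(x)\big|\,dx&\le C\theta^n,\label{eq.u}\\
\int_{\TT^3}\big|F^{n}G(x+v^-)-F^{n}G(x)\big|\,dx&\le C\theta^n.\label{eq.s}
\end{align}
\end{proposition}

\begin{proof}
Both integrands are periodic. For almost every $x$, the points $x$, $x-v^+$ and $x+v^-$ all belong to $X$. Fix such an $x$ and let $p=G(x)$.

By Proposition~\ref{p.geometry}(a) and (b), $H$ maps $\cF^u(p)$ onto $x+\RR e_3$. So the only preimage of $x-v^+$ lies on $\cF^u(p)$, at leaf distance at most $C$ from $p$. The integrand in \eqref{eq.u} is therefore at most $C\lambda^n$.

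Now let $q=G(x+v^-)$. By Proposition~\ref{p.geometry}(b), there is $z\in\cF^s(q)$ with $H_1(z)=x_1$ and $d_s(q,z)\le C$. We also have $H_3(z)=H_3(q)=x_3$ and $|H(z)-H(q)|\le C$. Hence $H(z)=x+te_2$ with $|t|\le C$. It follows that $H$ sends both $F^nz$ and $F^np$ into $A^nx+[-r,r]e_2$, where $r=C|\kappa_2|^n$. Thus
$$
|F^nq-F^np|\le|F^nq-F^nz|+|F^nz-F^np|\le C\lambda^n+\ell_r(A^nx).
$$
Since $A$ preserves $\omega$, integrating and applying Lemma~\ref{l.count} gives \eqref{eq.s}.
\end{proof}

\section{Large deviations}\label{s.deviation}

We use the classical estimate for the linear map \cite{Y90}: if $\chi$ is continuous and $c>\int\chi\,dx$, then $\omega\big(\sum_{k=0}^{n-1}\chi\circ A^k>cn\big)$ tends to zero exponentially fast.

\begin{proof}[Proof of Theorem~\ref{deviation}]
The function $\bar\phi(x)=\max_{h^{-1}(x)}\phi$ is bounded and upper semicontinuous. It equals $\phi\circ g$ almost everywhere, so $\int\bar\phi\,dx=0$ by Lemma~\ref{l.maximal}. Since $\bar\phi$ is a decreasing limit of continuous functions, there is a continuous $\chi\ge\bar\phi$ with $\int\chi\,dx<\vep$. Then $\phi\le\chi\circ h$, and
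$$
\nu_f\big(S_n(\phi)>\vep n\big)\le\omega\Big(\sum_{k=0}^{n-1}\chi\circ A^k>\vep n\Big),
$$
which is exponentially small. The same argument applies to $-\phi$.
\end{proof}

\section{Translation argument}\label{s.translation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$, and consider the bounded periodic functions
$$
U=\phi\circ F^{a}\circ G,\qquad V=\psi\circ F^{-b}\circ G .
$$
By Lemma~\ref{l.maximal} and the invariance of $\nu_f$, the quantity to be estimated is
$$
\Delta=\Big|\int UV\,dx-\int U\,dx\int V\,dx\Big|.
$$
We have $\int_QU(x+v)\,dv=\int U\,dx$ for every $x$. By Fubini's theorem and the substitution $x\mapsto x-v^+$,
\begin{align*}
\int U\,dx\int V\,dx
&=\int_Q\int_{\TT^3}U(x+v)\,V(x)\,dx\,dv\\
&=\int_Q\int_{\TT^3}U(x+v^-)\,V(x-v^+)\,dx\,dv .
\end{align*}
Subtracting $\int UV\,dx$, we obtain
$$
\Delta\le\sup_{v\in Q}\Big(\|V\|_\infty\int|U(x+v^-)-U(x)|\,dx+\|U\|_\infty\int|V(x-v^+)-V(x)|\,dx\Big).
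$$
The H\"older continuity of $\phi$, Jensen's inequality and \eqref{eq.s} give
\begin{align*}
\int|U(x+v^-)-U(x)|\,dx
&\le\|\phi\|_\gamma\Big(\int|F^aG(x+v^-)-F^aG(x)|\,dx\Big)^\gamma\\
&\le C\|\phi\|_\gamma\,\theta^{\gamma a}.
\end{align*}
In the same way, \eqref{eq.u} bounds the second integral by $C\|\psi\|_\gamma\,\theta^{\gamma b}$. Since $a,b\ge(n-1)/2$, we conclude that $\Delta\le C\|\phi\|_\gamma\|\psi\|_\gamma\,\theta^{\gamma n/2}$.
\end{proof}

\end{document}
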